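\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\al}{\alpha}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newenvironment{proof}{\begin{trivlist} \item[] {\em Proof:}}{\hfill $\Box$ \end{trivlist}}
\newenvironment{proofthm}{\begin{trivlist} \item[] {\em Proof of the Theorem:}}{\hfill $\Box$ \end{trivlist}}

\begin{document}

\title{Loss of convexity for SQG sharp fronts and $\alpha$-patches:\\ a proof by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Castro, C\'ordoba, G\'omez-Serrano and Mart\'in Zamora that a convex vortex patch or $\alpha$-patch can cease to be convex. One explicit domain works for all $0\le\alpha<2$, and the argument needs no computer assistance, asymptotic estimate or approximation. We also include a brief proof of their result that ellipses do not rotate when $\alpha>0$.
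\end{abstract}

\section{Introduction}

The aim of this note is to give an elementary reason why the motion of a patch does not preserve convexity. We consider the active scalar equations
\begin{align*}
\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=\nabla^\perp(-\Delta)^{-1+\frac{\al}{2}}\theta,\qquad 0\le\al<2,
\end{align*}
in the plane, with $(w_1,w_2)^\perp=(-w_2,w_1)$. They include the 2D Euler equation ($\al=0$) and the surface quasi-geostrophic (SQG) equation ($\al=1$, see \cite{CMT}).

A \emph{patch} is a solution equal to a constant $\theta_1$ in a bounded domain $\Omega(t)$ and to a different constant $\theta_2$ outside it. For $\al=0$ a smooth boundary stays smooth forever \cite{Chemin,BC}. The local theory for $\al>0$ was begun in \cite{Rodrigo,CFMR} and developed in Sobolev spaces in \cite{Gancedo,CCCGW}.

Let $z(x,t)$, $x\in\T=\R/2\pi\mathbb{Z}$, run counterclockwise along $\partial\Omega(t)$. The contour equations are
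\begin{align}
z_t(x)&=c_\al\int_{\T}\frac{z_x(x)-z_x(x-y)}{|z(x)-z(x-y)|^\al}\,dy &&(0<\al<2),\label{alpha}\\
z_t(x)&=c_0\int_{\T}\log|z(x)-z(x-y)|\,z_x(x-y)\,dy &&(\al=0),\label{vortex}
\end{align}
where $c_\al$ is a nonzero multiple of $\theta_2-\theta_1$. As usual, they are understood up to a tangential term, which affects only the parametrization. Setting
\begin{align*}
G(w)=-\frac{1}{\al|w|^{\al}}\quad(0<\al<2),\qquad G(w)=\log|w|\quad(\al=0),
\end{align*}
we can therefore write both equations as
\begin{align}\label{normal}
\langle z_t(x),z_x^\perp(x)\rangle=c\int_{\T}G\big(z(x)-z(x-y)\big)\,\langle z_x(x-y),z_x^\perp(x)\rangle\,dy,
\end{align}
with a constant $c\neq0$. By a \emph{regular solution} we mean a solution of \eqref{normal} in $C([-T,T];C^4(\T))\cap C^1([-T,T];C(\T))$, for some $T>0$, such that each $z(\cdot,t)$ is injective and $z_x\ne0$.

The only result about these equations that we use is local existence:
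\begin{quote}
\emph{For $0\le\al<2$ and $c\ne0$, every embedded closed $C^\infty$ curve is the position at time $0$ of a regular solution.}
\end{quote}
For $0<\al\le1$ this follows from \cite[Theorems 4.1 and 5.1]{Gancedo}, and for $1<\al<2$ from \cite[Theorem 1.7]{CCCGW}. Given an embedded $H^k$ curve of constant speed, $k\ge4$, these theorems provide embedded solutions of \eqref{alpha} in $C([0,T];H^k)$, with an explicit tangential term when $\al\ge1$. We take $k\ge5$, and reach negative times by changing the sign of $c$. For $\al=0$, see \cite{Chemin,BC} and \cite[Chapter 8]{MB}.

Castro, C\'ordoba, G\'omez-Serrano and Mart\'in Zamora \cite{CCGM} proved two facts about the geometry of these solutions:
\begin{itemize}
\item If $0<\al<2$, no ellipse other than a circle rotates rigidly.
\item For each $0\le\al<2$, some convex patch evolves into a nonconvex one.
\end{itemize}

Our main concern is the second. The strategy of \cite{CCGM}, which we keep, is to find a convex curve whose curvature vanishes at a single point and has nonzero time derivative there. In \cite{CCGM} this derivative is a sum of singular integrals, whose sign is certified by interval arithmetic in four regimes of $\al$.

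Jeon and Jeong \cite[Corollary 1.3]{JJ} later obtained loss of convexity without a computer, as a consequence of their criterion for the bending of a rounded corner. They expand the velocity near the corner using two length scales, bound four remainders, evaluate the leading integral and study its sign in terms of $\al$ and the angle. A further approximation replaces their flat-sided domain by a strictly convex one.

We choose the domain so that no singular integral has to be evaluated. We start with a convex patch that is symmetric about the normal line at its flat point, and remove a cap far from that point. The symmetric patch contributes nothing to the time derivative of the curvature. The cap contributes the integral of $-\partial_1^3G$, which has a constant sign on it. Perturbations far from a distinguished point were also used, for vortex patches with corners, by Elgindi and Jeong \cite[Proposition 5.11]{EJ}.

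Section 2 treats the ellipses, so that both results of \cite{CCGM} are covered. Section 3 proves the loss of convexity and can be read independently.

\section{Rotating solutions}

Kirchhoff's ellipses rotate when $\al=0$. To exclude this for $\al>0$ we test the fourth Fourier mode of the equation, as Hassainia and Hmidi \cite[Section 5]{HH} did for $0<\al<1$. Writing the velocity as a convolution reduces the computation to one integration by parts, valid for all $0<\al<2$.

\begin{thm}
For $0<\al<2$, no ellipse with semiaxes $a>b>0$ rotates rigidly under \eqref{normal}.
\end{thm}

\begin{proof}
Let $z(x)=(a\cos x,b\sin x)$. For a rotation with angular velocity $\omega$ about a point $w^0$, the left side of \eqref{normal} is $\omega\langle z-w^0,z_x\rangle$, a trigonometric polynomial of degree at most two. Since
\begin{align*}
z(x+2v)-z(x)=2\sin v\;z_x(x+v),\qquad \langle z_x(x+2v),z_x^\perp(x)\rangle=ab\sin2v,
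\end{align*}
the right side is a nonzero multiple of
\begin{align*}
F(x)=\int_0^\pi\frac{\sin2v}{\sin^\al v}\,g(x+v)\,dv,\qquad g=|z_x|^{-\al}.
\end{align*}
We have $|z_x|=\frac{a+b}{2}|1-\rho e^{2ix}|$ with $\rho=\frac{a-b}{a+b}\in(0,1)$. So $g$ is a positive multiple of $|\sum_{n\ge0}\beta_ne^{2inx}|^2$, where the $\beta_n$ are the Taylor coefficients of $(1-\rho\zeta)^{-\al/2}$. These are all positive, and hence $A=\int_\T g(x)\cos4x\,dx>0$. Using that $g$ is even, and then integrating by parts with $\sin2v\sin4v=\frac13(\sin^32v)'$, we get
\begin{align*}
\int_\T F(x)\sin4x\,dx=-A\int_0^\pi\frac{\sin2v\sin4v}{\sin^\al v}\,dv
=-\frac{8\al A}{3}\int_0^\pi\sin^{2-\al}v\,\cos^4v\,dv<0.
\end{align*}
Thus $F$ is not a trigonometric polynomial of degree at most two.
\end{proof}

\section{Loss of convexity}

Let $h$ be a smooth convex function which vanishes on $(-\infty,2]$ and is positive on $(2,\infty)$, for instance $h(r)=(r-2)e^{-1/(r-2)}$ for $r>2$. With $q(w)=w_1^2/16+w_2^2$, define
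\begin{align*}
S=\{w:\ q(w)^2<w_2\},\qquad \Omega=\{w:\ q(w)^2+h(w_1)<w_2\},\qquad D=S\setminus\Omega.
\end{align*}
The set $S$ is invariant under the reflection $R(w_1,w_2)=(-w_1,w_2)$, and $\Omega$ is what remains of $S$ when the cap $D$ is removed.

\begin{thm}\label{main}
Let $0\le\al<2$ and $c>0$, and let $z$ be any regular solution of \eqref{normal} with $\Omega(0)=\Omega$. Then there is $\tau>0$ such that $\partial\Omega(t)$ has everywhere positive curvature for $-\tau\le t<0$, while $\Omega(t)$ is not convex for $0<t\le\tau$. For $c<0$ the same holds with $R\Omega$ in place of $\Omega$.

In particular, the vortex patch equation and every $\al$-patch equation with $0<\al<2$ have a solution that is initially convex and loses its convexity in finite time.
\end{thm}

The first two lemmas describe the domain and express the equation near the origin. The third contains the main point.

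\begin{lemma}\label{domain}
The sets $S$ and $\Omega$ are bounded convex domains with $C^\infty$ boundaries, whose curvature is positive except at the origin. Near the origin both lie above the same boundary arc
\begin{align*}
p(s)=(s,f_0(s)),\qquad f_0\ \text{even},\qquad f_0(s)=O(s^4).
\end{align*}
The cap $D$ has positive area and is contained in $\{w_1>2,\ 0<w_2<1\}$.
\end{lemma}

\begin{proof}
Let $\phi$ be either $q^2-w_2$ or $q^2+h(w_1)-w_2$. Its Hessian satisfies $\nabla^2\phi\ge2q\,\nabla^2q$, which is positive definite for $w\ne0$. Also $\phi\to\infty$ at infinity and $\phi(2,\frac12)=-\frac14$. So $\{\phi<0\}$ is nonempty, bounded and convex, and $\nabla\phi\ne0$ on its boundary. The curvature is $\nabla^2\phi(e,e)/|\nabla\phi|$, where $e$ is the unit tangent, and is positive for $w\neq0$.

Near the origin $h=0$, and $\nabla\phi(0)=(0,-1)$. The implicit function theorem gives an even function $f_0$ with $f_0(0)=0$ and $f_0=(s^2/16+f_0^2)^2=O(s^4)$.

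On $D$ we have $h(w_1)>0$ and $w_2^4\le q^2<w_2$, so $w_1>2$ and $0<w_2<1$. Finally, since $(2,\frac12)\in S$, some point of $\partial S$ has $w_1>2$. That point is outside $\overline\Omega$, so all points of $S$ close to it belong to $D$.
\end{proof}

For $U=S$ or $U=\Omega$ and small $s$, set
\begin{align*}
V_U(s)=\oint_{\partial U}G(p(s)-w)\,\big(dw_2-f_0'(s)\,dw_1\big).
\end{align*}
The integral converges absolutely, because the form in parentheses vanishes on the tangent to $\partial U$ at $w=p(s)$.

\begin{lemma}\label{graph}
Let $z$ be a regular solution with $\Omega(0)=\Omega$ and $z(0,0)=0$. For small $x$ and $t$ the curve $z$ is a graph $w_2=f(s,t)$, $s=w_1$. The derivative $\partial_tf_{ss}$ exists, is continuous and equals $\partial_s^2f_t$, and
\begin{align*}
f_t(s,0)=c\,V_\Omega(s).
\end{align*}
\end{lemma}

\begin{proof}
Since $\partial_xz_1(0,0)>0$, we can use $s=z_1(x,t)$ as a local coordinate. Differentiating $z_2=f(z_1,t)$ gives
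\begin{align*}
f_t=\frac{\langle z_t,z_x^\perp\rangle}{\partial_xz_1},\qquad (-f_s,1)=\frac{z_x^\perp}{\partial_xz_1},
\end{align*}
so \eqref{normal} at $t=0$ reads $f_t=cV_\Omega$.

For the regularity, let $Q=\int_0^1z_x(x-\sigma y,t)\,d\sigma$, so that $z(x)-z(x-y)=yQ$. The function $Q$ has three continuous $x$-derivatives and does not vanish for $|y|\le\pi$. Equation \eqref{normal} becomes
\begin{align*}
\langle z_t,z_x^\perp\rangle=-c\int_{-\pi}^{\pi}y\,G(yQ)\,\langle Q_x,z_x^\perp(x)\rangle\,dy,
\end{align*}
where $yG(yQ)$ equals $y|y|^{-\al}G(Q)$ if $\al>0$ and $y\log|y|+yG(Q)$ if $\al=0$. The weights in $y$ are integrable, so we may differentiate twice in $x$ under the integral. Thus $f_t$ has two $s$-derivatives, continuous in $(s,t)$. It remains to differentiate $f=f_0+\int_0^tf_t$ twice in $s$.
\end{proof}

\begin{lemma}\label{sign}
For every $0\le\al<2$,
\begin{align}\label{key}
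V_\Omega''(0)=-(2+\al)\int_D\frac{w_1\big((1+\al)w_1^2-3w_2^2\big)}{|w|^{6+\al}}\,dw<0.
\end{align}
\end{lemma}

\begin{proof}
The potential of the cap, $\psi(\xi)=\int_DG(\xi-w)\,dw$, is smooth near the origin. The curves $\partial S$ and $\partial\Omega$ coincide in $\{w_1\le2\}$. So in the difference $V_\Omega-V_S$ we may multiply the kernel by a smooth cutoff equal to $0$ for $w_1\le1$ and to $1$ for $w_1\ge2$. This removes the singularity, and Green's formula on $\Omega$ and on $S$ gives
\begin{align*}
V_\Omega(s)-V_S(s)=\int_D\big\langle(\nabla G)(p(s)-w),\,p'(s)\big\rangle\,dw=\frac{d}{ds}\psi(p(s)).
\end{align*}
Since $V_\Omega$ is $C^2$ by Lemma \ref{graph}, so is $V_S$.

The reflection $R$ maps $\partial S$ to itself with the opposite orientation. As $p(-s)=Rp(s)$ and $G$ is radial, the substitution $w\mapsto Rw$ shows that $V_S(-s)=-V_S(s)$. Hence $V_S''(0)=0$. Because $p(s)=(s,0)+O(s^4)$, we are left with
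\begin{align*}
V_\Omega''(0)=\partial_1^3\psi(0)=\int_D(\partial_1^3G)(-w)\,dw.
\end{align*}
For all $0\le\al<2$ we have $\partial_1G=w_1|w|^{-2-\al}$, and so
\begin{align*}
\partial_1^2G=\frac{w_2^2-(1+\al)w_1^2}{|w|^{4+\al}},\qquad
\partial_1^3G=(2+\al)\,\frac{w_1\big((1+\al)w_1^2-3w_2^2\big)}{|w|^{6+\al}}.
\end{align*}
This proves the identity in \eqref{key}. The integrand there is positive, since $w_1>2$ and $0<w_2<1$ on $D$.
\end{proof}

\begin{proofthm}
Let $c>0$, and shift the parameter so that $z(0,0)=0$. By Lemmas \ref{graph} and \ref{sign}, $\partial_tf_{ss}(0,0)=cV_\Omega''(0)<0$. Therefore $\partial_tf_{ss}<0$ on a rectangle centred at $(0,0)$, and on that rectangle
\begin{align*}
f_{ss}(0,t)<f_0''(0)=0\quad\text{if }t>0,\qquad f_{ss}(s,t)>f_0''(s)\ge0\quad\text{if }t<0.
\end{align*}
The curvature $K$ of the graph has the sign of $f_{ss}$. By the first inequality, $\Omega(t)$ is not convex for small $t>0$. By the second, there is an open interval $I\ni0$ such that $K(x,t)>0$ for $x\in I$ and small $t<0$. On the compact set $\T\setminus I$ we have $K(x,0)>0$ by Lemma \ref{domain}, and this persists for small $|t|$ by continuity. This proves the first assertion.

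If $z$ solves \eqref{normal} with constant $c$, then $Rz(-x,t)$ solves it with constant $-c$, which settles the case $c<0$. For the last assertion, take the solution given by local existence and start it at time $-\tau$.
\end{proofthm}

\begin{rem}
The domain $\Omega$ is itself smooth and strictly convex, and loses its convexity immediately. So Theorem \ref{main} also contains \cite[Corollary 1.3]{JJ}, with a domain that does not depend on $\al$.
\end{rem}

\end{document}
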